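\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title[The sharp constant in equidistribution]{The Sharp Constant in the Equidistribution of Salem Numbers and of Points of Small Height}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11R06, 11G50; Secondary 11C08, 11N36}
\keywords{Salem numbers, Bilu's theorem, trace, logarithmic energy, cyclotomic resultants, Ramanujan sums}

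\begin{document}

\begin{abstract}
For an algebraic number of degree $d$ and small height $h$, put $H=h+(\log d)/2d$. The discriminant bounds the logarithmic energy of its conjugates by $(2+o(1))H$. This gives the quantitative form of Bilu's equidistribution theorem, and the lower bound of Roy and Yatsyna for the degree of a Salem number of negative trace. We show that at low frequencies the best constant is $1$ rather than $2$, and that Salem numbers attain it. Salem numbers also attain the constant $2$ once all frequencies up to $H^{-1/2}$ are counted. As a consequence of the upper bound, a Salem number of trace $-T$ has degree at least $(\frac12+o(1))T^2/\log T$.
\end{abstract}

\maketitle

\section{Introduction}

A real algebraic integer $\tau>1$ is called a \textit{Salem number} if its remaining conjugates lie in the closed unit disc and at least one of them lies on the boundary. Every conjugate other than $\tau^{\pm1}$ is then on the unit circle, so the trace can be very negative only if these conjugates are unevenly distributed. McKee and Smyth~\cite{MS} showed that every integer occurs as a trace. Let $D(T)$ be the least degree of a Salem number of trace at most $-T$. Roy and Yatsyna~\cite[Theorem~1.1]{RY} proved that
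\begin{equation}\label{eq:RY}
\Bigl(\frac18+o(1)\Bigr)\frac{T^2}{\log T}\le D(T)\le (2+o(1))\,T^2\log T .
\end{equation}

Their lower bound belongs to a general question: how far from uniform can the conjugates of an algebraic number of small height be? Bilu~\cite{Bil} proved that they equidistribute on the unit circle as the height tends to $0$ and the degree to infinity. Quantitative statements are due to Mignotte~\cite{Mig}, Petsche~\cite{Pet}, Favre and Rivera-Letelier~\cite{FRL} and Pritsker~\cite{Pri}. See \cite{DNS,BM,CD} for higher dimensions and other classes of test functions.

To state the basic inequality, we reflect the conjugates into the unit disc. Put $\beta^*=\beta$ if $|\beta|\le1$ and $\beta^*=1/\bar\beta$ otherwise. Let $\alpha$ have degree $d\ge2$, conjugates $\alpha_1,\dots,\alpha_d$ and absolute logarithmic Weil height $h(\alpha)$. Define
\[
H=H(\alpha)=h(\alpha)+\frac{\log d}{2d},\qquad
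E_N(\alpha)=\sum_{1\le k\le N}\frac1k\Bigl(\frac1d\sum_{j=1}^d(\alpha_j^*)^k\Bigr)^2 .
\]
Thus $E_N(\alpha)$ is the part of the logarithmic energy of the conjugates carried by the frequencies up to $N$. Since the discriminant is a non-zero integer,
\begin{equation}\label{eq:classical}
E_N(\alpha)\le(2+o(1))H\qquad(H\to0,\ N\le 1/H).
\end{equation}
This is essentially the inequality used in \cite{FRL,Pri,RY}, and we recall its proof in Section~\ref{sec:disc}. For real polynomials with discriminant of modulus at least $1$, the constant $2$ cannot be lowered even when $N=1$, as one sees by placing the roots on the circle with density $1+2t\cos\vartheta$. For algebraic numbers it can be halved.

\begin{thm}\label{thm:upper}
There is an absolute constant $C$ such that, if $H=H(\alpha)$ is sufficiently small and $1\le N\le1/H$, then
\[
E_N(\alpha)\le\Bigl(1+C\,\frac{\log N+\log\log(1/H)}{\log(1/H)}\Bigr)H .
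\]
\end{thm}

Our second result shows that the constant $1$ is best possible, even for Salem numbers.

\begin{thm}\label{thm:lower}
Let $0<\theta\le\frac12$. There is a sequence of Salem numbers $\tau$ along which $H=H(\tau)\to0$, $h(\tau)\sim H$, and
\[
E_{H^{-\theta}}(\tau)\ge\Bigl(\frac1{1-\theta}-o(1)\Bigr)H .
\]
\end{thm}

Let $c(\theta)$ be the upper limit of $E_{H^{-\theta}}(\alpha)/H$ as $H\to0$, taken either over all algebraic numbers or over Salem numbers. In both cases the two theorems and \eqref{eq:classical} give
\[
\lim_{\theta\to0}c(\theta)=1,\qquad\text{and}\qquad c(\theta)=2\quad\text{for }\tfrac12\le\theta\le1 .
\]
So the discriminant loses a factor of exactly $2$ at low frequencies, and loses nothing over the full range.

A fixed test function sees only low frequencies. Hence Theorem~\ref{thm:upper} gives the following form of Bilu's theorem, in which the constant coming from \eqref{eq:classical} is divided by $\sqrt2$.

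\begin{coro}\label{coro:bilu}
Let $F$ be a real $2\pi$-periodic function of class $C^2$, with mean $F_0$ and cosine coefficients $F_k=\frac1\pi\int_0^{2\pi}F(\vartheta)\cos k\vartheta\,d\vartheta$ for $k\ge1$. As $H\to0$,
\[
\Bigl|\frac1d\sum_{j=1}^dF(\arg\alpha_j)-F_0\Bigr|^2\le\Bigl(\sum_{k\ge1}kF_k^2+o(1)\Bigr)\Bigl(h(\alpha)+\frac{\log d}{2d}\Bigr).
\]
\end{coro}

The case $N=1$ multiplies the lower bound in \eqref{eq:RY} by four.

\begin{coro}\label{coro:trace}
As $T\to\infty$, a Salem number of degree $d$ and trace at most $-T$ satisfies $T^2\le(1+o(1))\,d\log d$. Hence
\[
D(T)\ge\Bigl(\frac12+o(1)\Bigr)\frac{T^2}{\log T}.
\]
\end{coro}

For comparison, the refinement in \cite[Remark~6.7]{RY} reads $T^2\le(3+o(1))\,d\log d$ in our notation.

Two questions are not settled here. We do not determine the order of magnitude of $D(T)$. Also, the examples in Theorem~\ref{thm:lower} spread their energy over a growing number of frequencies, and we do not know whether the constant $1$ is attained for a fixed $N$ or a fixed $F$.

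\subsection{Outline of the proofs}

Theorem~\ref{thm:upper} comes from combining the discriminant with the resultants against all cyclotomic polynomials $\Phi_m$ with $m$ up to about $H^{-1/2}$. Section~\ref{sec:disc} treats the discriminant. In Section~\ref{sec:cyc} we smooth each $\log|\Phi_m|$ at a scale depending on $m$. The resulting functions have essentially non-positive inner products in the energy norm (Lemmas~\ref{lem:gram} and~\ref{lem:obtuse}). A resultant is bounded only from below, so we may use only those $m$ that correlate with the test function with one particular sign. The M\"obius function takes both signs equally often, and for this reason these $m$ account for half of the squared norm (Lemma~\ref{lem:parity}). Section~\ref{sec:upper} completes the proof and derives the corollaries.

In Section~\ref{sec:salem} we reduce Theorem~\ref{thm:lower} to finding a measure on the circle that satisfies one inequality for each integer polynomial. The measure is built in Section~\ref{sec:lower} from random coefficients at prime frequencies. The cyclotomic inequalities are arranged explicitly. All the others are obtained at once from Dobrowolski's theorem and the Brunn--Minkowski inequality (Lemma~\ref{lem:random}).

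Several of the ideas have earlier sources. Auxiliary resultants were used for trace problems by Smyth~\cite{Smy}, and were combined with the discriminant by Orloski, Sardari and Smith~\cite{OSS}. Bombieri and Vaaler~\cite{BV} and Amoroso~\cite{Amo} used cyclotomic polynomials to improve analytic bounds for the order of vanishing of an integer polynomial at $1$. Our weights resemble those of Selberg's sieve. That Smyth's inequalities characterise the limits of Galois orbits is a theorem of Smith~\cite{Smi}; see also \cite{BMQS,QY}. Proposition~\ref{prop:salem} is a variant of it for Salem numbers, which we deduce from a theorem of Zhang~\cite{Zha} by a rounding argument of the kind used by Robinson~\cite{Rob}.

\subsection{Notation}

The letter $p$ denotes a prime and $q$ a prime power. We write $\mu$, $\varphi$, $\Lambda$ for the functions of M\"obius, Euler and von Mangoldt, and put $\mu(y)=0$ for $y\notin\Z$. For non-zero $Q\in\Z[z]$, let $\lambda(Q)$ be the logarithm of its Mahler measure, and let $s_k(Q)=\sum_\beta(\beta^*)^k$, where $\beta$ runs over the roots with multiplicity. These sums are real. The Ramanujan sum is $c_m(k)=s_k(\Phi_m)$.

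Let $\cH$ be the space of functions $g(z)=\re\sum_{k\ge1}g_kz^k$ on the closed unit disc whose coefficients $g_k$ are real and decay exponentially. We put
\[
\langle f,g\rangle=\sum_kkf_kg_k,\qquad g[Q]=\sum_\beta g(\beta^*)=\sum_kg_ks_k(Q),\qquad g[m]=g[\Phi_m],
\]
and $\|g\|^2=\langle g,g\rangle$.

\subsection{Estimates involving primes}

We use the following standard facts without comment (see \cite[Chapter~2]{MV}). For $x\ge1$, each of
\[
\sum_{q\le x}\frac{\Lambda(q)}q,\qquad\sum_{p\le x}\frac{\log p}{p-1},\qquad\sum_{n\le x}\frac{\mu^2(n)}{\varphi(n)}
\]
equals $\log x+O(1)$. For large $x$ we have
\[
\prod_{p\le x}\Bigl(1-\frac1p\Bigr)\gg\frac1{\log x},\qquad\sum_{n\le x}\frac1{\varphi(n)}\ll\log x,\qquad\sum_{n\le x}\frac n{\varphi(n)}\ll x,
\]
and both $n/\varphi(n)$ and $\sum_{p\mid n}(\log p)/(p-1)$ are $O(\log\log x)$ for $n\le x$. Finally, $\sum_{x^\gamma<p\le x^\delta}1/p\to\log(\delta/\gamma)$ for fixed $0<\gamma<\delta$.

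\section{The discriminant inequality}\label{sec:disc}

For $0<\rho\le1$ and $|w|\le1$ we have
\begin{equation}\label{eq:rho}
|1-\rho w|^2-\rho|1-w|^2=(1-\rho)(1-\rho|w|^2)\ge0 .
\end{equation}
Moreover, for non-zero $Q\in\Z[z]$ and $|z|=1$,
\begin{equation}\label{eq:reflect}
\log|Q(z)|=\lambda(Q)+\sum_\beta\log|1-\bar z\beta^*| .
\end{equation}
The next lemma is the argument of \cite[Lemma~6.6]{RY}, applied to the reflected roots.

\begin{lem}\label{lem:disc}
Let $Q\in\Z[z]$ have degree $D\ge1$ and no repeated root. For $0<r\le1$,
\[
\sum_{k\ge1}e^{-rk}\frac{s_k(Q)^2}k\le2D\lambda(Q)+\frac{rD^2}2+D\log\frac2r .
\]
\end{lem}

\begin{proof}
The left side equals $-\sum_{i,j}\log|1-e^{-r}\beta_i^*\overline{\beta_j^*}|$. Each term with $i=j$ contributes at most $\log(2/r)$. For $i\ne j$ we use \eqref{eq:rho} together with
\[
|1-\beta_i^*\overline{\beta_j^*}|\ge\frac{|\beta_i-\beta_j|}{\max(1,|\beta_i|)\max(1,|\beta_j|)} .
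\]
This is an equality when exactly one of the two roots is outside the disc. Otherwise it follows from $|1-a\bar b|\ge|a-b|$ for $|a|,|b|\le1$. The product of the right side over $i\neq j$ is $|\disc Q|\,e^{-(2D-2)\lambda(Q)}\ge e^{-2D\lambda(Q)}$.
\end{proof}

Let $P$ be the minimal polynomial of $\alpha$ over $\Z$, so that $\lambda(P)=d\,h(\alpha)$. If $H$ is small, then $d$ is large and $1/d\le H$, whence $1/d\le 2H/\log d\le2H/\log(1/H)$. Taking $r=1/d$ gives
\begin{equation}\label{eq:energy}
\sum_{k\ge1}e^{-k/d}\frac{s_k(P)^2}k\le\Bigl(2+O\Bigl(\frac1{\log(1/H)}\Bigr)\Bigr)d^2H .
\end{equation}
As $N/d\to0$ for $N\le1/H$, this proves \eqref{eq:classical}.

\section{Cyclotomic resultants and Ramanujan sums}\label{sec:cyc}

From now on $K$ is a large real number and $L=\log K$.

\subsection{Smoothed cyclotomic polynomials}

For $R\ge1$ define $\ell_{m,R}\in\cH$ by
\[
\ell_{m,R}(z)=\log\bigl|\Phi_m(e^{-1/(mR)}z)\bigr|=-\re\sum_{k\ge1}e^{-k/(mR)}\frac{c_m(k)}kz^k .
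\]
Since $|c_m(k)|\le\varphi(m)$, every $f\in\cH$ satisfies
\begin{equation}\label{eq:pair}
\bigl|\langle f,\ell_{m,R}\rangle+f[m]\bigr|\le\frac{\varphi(m)}{mR}\sum_kk|f_k| .
\end{equation}
Let $\Gamma$ be the symmetric matrix with
\[
\Gamma(m,m)=\varphi(m)\sum_{p\mid m}\frac{\log p}{p-1},\qquad\Gamma(m,mq)=\Gamma(mq,m)=-\varphi(m)\Lambda(q),
\]
and all other entries zero. By the classical formulas (see \cite{Apo}), $\log|\Res(\Phi_m,\Phi_n)|=-\Gamma(m,n)$ for $m\ne n$, and $\log|\disc\Phi_m|=\varphi(m)\log m-\Gamma(m,m)$.

\begin{lem}\label{lem:gram}
For all $m,n\ge1$ and $R,R'\ge1$,
\begin{align}
\ell_{m,R}[n]&=-\Gamma(m,n)-\one_{m=n}\varphi(m)\log R+O(n/R),\label{eq:value}\\
\langle\ell_{m,R},\ell_{n,R'}\rangle&=\Gamma(m,n)+\one_{m=n}\varphi(m)\log\frac{RR'}{R+R'}+O\Bigl(\frac nR+\frac m{R'}\Bigr).\label{eq:gram}
\end{align}
\end{lem}

\begin{proof}
Let $\zeta$ and $\xi$ run over the roots of $\Phi_m$ and $\Phi_n$. For $0<r\le2$ put
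\[
J_r=\sum_ke^{-rk}\frac{c_m(k)c_n(k)}k=-\sum_{\zeta,\xi}\log|1-e^{-r}\zeta\xi| .
\]
For $|w|=1$ and $w\ne1$, the quantity $\log|1-e^{-r}w|-\log|1-w|+r/2$ is non-negative by \eqref{eq:rho}. Its sum over the $l$-th roots of unity $w\ne1$ is
\[
\log\frac{1-e^{-rl}}{l(1-e^{-r})}+\frac{r(l-1)}2\le\frac{rl}2 .
\]
Take $l=\mathrm{lcm}(m,n)$. Each such $w$ equals $\zeta\xi$ for at most $\gcd(m,n)$ pairs. So removing the factor $e^{-r}$ from the terms with $\zeta\xi\ne1$ changes $J_r$ by $O(rmn)$, and these terms then give the resultant or the discriminant. Terms with $\zeta\xi=1$ occur only for $m=n$, and contribute $\varphi(m)(\log(1/r)+O(r))$. Thus
\[
J_r=\Gamma(m,n)+\one_{m=n}\varphi(m)\log\frac1{mr}+O(rmn).
\]
Now take $r=1/(mR)$ for \eqref{eq:value} and $r=1/(mR)+1/(nR')$ for \eqref{eq:gram}.
\end{proof}

\begin{lem}\label{lem:obtuse}
If $R\ge K$ and $a_m\ge0$, then
\[
\Bigl\|\sum_{m\le K}a_m\ell_{m,R}\Bigr\|^2\le\Bigl(\log R+O\Bigl(\log L+\frac{K\sqrt L}R\Bigr)\Bigr)\sum_{m\le K}a_m^2\varphi(m).
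\]
\end{lem}

\begin{proof}
Expand by \eqref{eq:gram}. The off-diagonal entries of $\Gamma$ are non-positive and may be dropped, while $\Gamma(m,m)\ll\varphi(m)\log L$. By Cauchy--Schwarz, the error terms contribute
\[
\ll\frac1R\Bigl(\sum a_m\Bigr)\Bigl(\sum ma_m\Bigr)\ll\frac{K\sqrt L}R\sum a_m^2\varphi(m).\qedhere
\]
\end{proof}

\subsection{Positive values of traces at roots of unity}

Write $y^+=\max(y,0)$.

\begin{lem}\label{lem:parity}
Let $f\in\cH$ satisfy $\|f\|=1$ and $f_k=0$ for $k>N$. Then
\[
\sum_{m\le K}\frac{(f[m]^+)^2}{\varphi(m)}\ge\frac L2-O(\log N+\log L).
\]
\end{lem}

\begin{proof}
Put $y=\max(N,L)$ and $\Pi=\prod_{p\le y}(1-1/p)$. In this proof $s$ runs over the integers with no prime factor above $y$, and $t$ over those with no prime factor up to $y$. As $c_m(k)$ is multiplicative in $m$, we have $f[st]=\mu(t)f[s]$. Put $\pi_s=\Pi f[s]^2/\varphi(s)$, which vanishes for all but finitely many $s$. We claim that
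\begin{equation}\label{eq:pi}
\sum_s\pi_s=1,\qquad\sum_s\pi_s\log s\ll\log y .
\end{equation}

Let $k,l\le N$, and let $p^a\parallel k$ and $p^b\parallel l$ with $a\le b$. The sum $c_{p^i}(k)$ equals $\varphi(p^i)$ for $i\le a$, equals $-p^a$ for $i=a+1$, and vanishes for larger $i$. Put $w_i=(1-1/p)c_{p^i}(k)c_{p^i}(l)/\varphi(p^i)$. Summing directly, we find
\begin{align*}
\sum_iw_i&=p^a,&0\le\sum_iiw_i&\le p^a\Bigl(a+\frac1p\Bigr)&&\text{if }a=b,\\
\sum_iw_i&=0,&\sum_iiw_i&=-\Bigl(p^a-\frac1p\Bigr)&&\text{if }a<b.
\end{align*}
Taking the product over $p\le y$ gives $\Pi\sum_sc_s(k)c_s(l)/\varphi(s)=k\one_{k=l}$, which proves the first part of \eqref{eq:pi}. With an extra factor $\log s$, the same sum is at most $k(\log k+O(\log y))$ if $l=k$. It has modulus at most $k\Lambda(q)$ if $l=kq$, and it vanishes for all other $l>k$. Since $2k|f_kf_{kq}|\le kf_k^2/q+kqf_{kq}^2$, we obtain
\[
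\sum_s\pi_s\log s\le O(\log y)+\sum_kkf_k^2\Bigl(\sum_{q\le N}\frac{\Lambda(q)}q+\sum_{q\mid k}\Lambda(q)\Bigr)\ll\log y .
\]

Next let $1\le x\le K$. We have $\sum_{t\le x}1/t\ge\Pi\sum_{n\le x}1/n\ge\Pi\log x$. The $t$ that are not squarefree contribute $O(L/y)=O(1)$ to this sum. Also $\sum_{t\le x}\mu(t)\lfloor x/t\rfloor$ counts the $s\le x$, so $|\sum_{t\le x}\mu(t)/t|\le2$. Hence, for either sign,
\[
\sum_{t\le x,\ \mu(t)=\pm1}\frac1{\varphi(t)}\ge\frac\Pi2\log x-O(1),
\]
and this is trivially true for $0<x<1$ as well. For each $s$, apply it with $x=K/s$ and the sign of $f[s]$. The sum in the lemma is then at least
\[
\sum_s\pi_s\Bigl(\frac12\log\frac Ks-O(1/\Pi)\Bigr)=\frac L2-O(\log y).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Put
\[
K=\frac{H^{-1/2}}{\log(1/H)},\qquad R=KL^2,\qquad\varepsilon=\frac{\log N+\log L}L .
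\]
By \eqref{eq:classical} we may assume that $\varepsilon$ is less than a small absolute constant, and then $N\le H^{-1/4}$. Let $P$ be the minimal polynomial of $\alpha$. If $P$ is cyclotomic, then $|s_k(P)|\le k$ and $E_N(\alpha)\le N^2/d^2\le H$. So we assume that $P$ is not cyclotomic and that $E_N(\alpha)>0$.

Define $f\in\cH$ by $f_k=s_k(P)/(kd\sqrt{E_N(\alpha)})$ for $k\le N$ and $f_k=0$ otherwise. Then $\|f\|=1$. Let $S$ be the sum in Lemma~\ref{lem:parity}, and put
\[
a_m=\frac{f[m]^+}{\varphi(m)\sqrt{2LS}},\qquad g=f+\sum_{m\le K}a_m\ell_{m,R}.
\]
We have $\sum a_m^2\varphi(m)=1/(2L)$ and $\sum a_mf[m]=\sqrt{S/(2L)}\ge\frac12-O(\varepsilon)$. By Cauchy--Schwarz,
\begin{equation}\label{eq:mass}
\sum_{m\le K}a_m\varphi(m)\le K,\qquad\sum_{m\le K}a_m\frac{\varphi(m)}m\le1 .
\end{equation}
Since $\sum k|f_k|\le N$, it follows from \eqref{eq:pair}, \eqref{eq:mass} and Lemma~\ref{lem:obtuse} that
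\begin{equation}\label{eq:half}
\|g\|^2\le1-2\sum_{m\le K}a_mf[m]+\frac{2N}R+\frac{L+O(\log L)}{2L}\le\frac12+O(\varepsilon).
\end{equation}

Let $\sigma=e^{-1/(2d)}$. By \eqref{eq:rho} and \eqref{eq:reflect},
\[
\sum_j\ell_{m,R}(\sigma\alpha_j^*)\ge\log|\Res(P,\Phi_m)|-\varphi(m)\lambda(P)-\frac{d\varphi(m)}2\Bigl(\frac1{mR}+\frac1{2d}\Bigr).
\]
The resultant is a non-zero integer. We multiply by $a_m\ge0$, sum over $m$, and use \eqref{eq:mass} to get
\[
\sigma^Nd\sqrt{E_N(\alpha)}\le\sum_jf(\sigma\alpha_j^*)\le\sum_jg(\sigma\alpha_j^*)+O\Bigl(dKH+\frac dR\Bigr).
\]
The error term is $O(d\sqrt H/L)$, and $\sigma^N\ge1-NH\ge1-1/L$. Finally, by Cauchy--Schwarz, \eqref{eq:energy} and \eqref{eq:half},
\[
\sum_jg(\sigma\alpha_j^*)\le\|g\|\Bigl(\sum_ke^{-k/d}\frac{s_k(P)^2}k\Bigr)^{1/2}\le(1+O(\varepsilon))\,d\sqrt H .
\]
Hence $E_N(\alpha)\le(1+O(\varepsilon))H$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:bilu}]
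As $F$ is $C^2$, the series $\sum k|F_k|$ converges. The sine terms of $F$ sum to zero over the conjugates. Also $1-|\alpha_j^*|^k\le k\bigl|\log|\alpha_j|\bigr|$ and $\sum_j\bigl|\log|\alpha_j|\bigr|\le2dH$. So the difference to be estimated is $\frac1d\sum_{k\ge1}F_ks_k(P)+O(H)$.

Fix $N$. By Theorem~\ref{thm:upper}, the terms with $k\le N$ contribute at most $(1+o(1))(H\sum kF_k^2)^{1/2}$ in modulus. In the remaining terms we insert the factor $e^{-k/(2d)}$, at a cost of $O(1/d)$. By \eqref{eq:energy} they then contribute $O\bigl((H\sum_{k>N}kF_k^2)^{1/2}\bigr)$. Since $N$ is arbitrary, the result follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:trace}]
Let $P$ be the minimal polynomial of the Salem number $\tau$. Its trace is $s_1(P)+\tau-\tau^{-1}$, so $T+\tau-1\le|s_1(P)|\le d$. Hence $d\to\infty$ and $H\to0$. Theorem~\ref{thm:upper} with $N=1$ gives
\[
(T+\tau-1)^2\le(1+o(1))\,d\bigl(\log\tau+\tfrac12\log d\bigr).
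\]
Using $\tau\le d$ on the right, we find $\tau\ll\sqrt{d\log d}$. Substituting this back yields $T^2\le(1+o(1))d\log d$. If $d\le T^2$, then $\log d\le2\log T$, and the bound for $D(T)$ follows.
\end{proof}

\section{Salem numbers with a prescribed distribution of conjugates}\label{sec:salem}

Let $G\in\cH$ and $\eta>0$. We call the pair $(G,\eta)$ \textit{admissible} if
\begin{enumerate}
\item[(A1)] $1+2\sum_kkG_k\cos k\vartheta>0$ for all real $\vartheta$;
\item[(A2)] $\|G\|^2\le2\eta$;
\item[(A3)] $G[Q]\le\lambda(Q)+\eta\deg Q$ for every non-zero $Q\in\Z[z]$.
\end{enumerate}

\begin{prop}\label{prop:salem}
Let $(G,\eta)$ be admissible and $\eta'>\eta$. For all large $n$ there are Salem numbers $\tau_n$ of degree $2n+2$, with minimal polynomials $P_n$, such that
\[
\limsup_{n\to\infty}h(\tau_n)\le\eta'\qquad\text{and}\qquad\lim_{n\to\infty}\frac{s_k(P_n)}{2n+2}=kG_k\quad(k\ge1).
\]
\end{prop}

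We need the arithmetic Nakai--Moishezon theorem of Zhang. We state it for $\mathcal O(1)$ on $\mathbb P^1_\Z$ with the smooth semipositive metric given by $e^{-V}$. The hypotheses say that the self-intersection and the degrees on all horizontal curves are positive.

\begin{thm}[{\cite[Corollary~4.8]{Zha}}]\label{thm:zhang}
Let $\omega$ be a probability measure on $\C$, invariant under complex conjugation, with a smooth density of compact support. Let $\eta_1>0$ and $V(z)=\eta_1+\int\log|z-w|\,d\omega(w)$. Suppose that $\eta_1+\int V\,d\omega>0$, and that $\eta_1\deg Q+\int\log|Q|\,d\omega>0$ for every non-constant $Q\in\Z[z]$. Then, for all large $n$, the integer polynomials of degree at most $n$ have a basis whose members satisfy $|Q|\le e^{nV}$ on $\C$.
\end{thm}

\begin{proof}[Proof of Proposition~\ref{prop:salem}]
Let $\nu$ be the probability measure on the unit circle whose density with respect to $d\vartheta/2\pi$ is the function in (A1). Its $k$-th moment is $kG_k$. Its potential $U(z)=\int\log|z-w|\,d\nu(w)$ is continuous on $\C$ and equals $-G$ on the closed disc. Therefore
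\[
\int U\,d\nu=-\|G\|^2\ge-2\eta,\qquad\int\log|Q|\,d\nu=\lambda(Q)-G[Q]\ge-\eta\deg Q,
\]
where we used \eqref{eq:reflect}. Choose $\eta<\eta_1<\eta_2<\eta'$. Let $\omega$ be the convolution of $\nu$ with a smooth radial probability density of small support. By subharmonicity, passing from $\nu$ to $\omega$ decreases neither the energy integral nor $\int\log|Q|$, so Theorem~\ref{thm:zhang} applies. If the support is small enough, then $V\le\eta_2-G$ on the circle.

Take the basis in degree $2n$, and replace each member $Q$ by $z^{-n}Q(z)+z^nQ(1/z)$. This is an integer polynomial in $x=z+1/z$, and these polynomials span all real polynomials of degree at most $n$. So that space has a basis $A_0,\dots,A_n\in\Z[x]$ with
\begin{equation}\label{eq:basis}
|A_i(2\cos\phi)|\le2\exp\bigl(2n(\eta_2-G(e^{i\phi}))\bigr)\qquad(\phi\in\R).
\end{equation}

Let $0=\phi_0<\dots<\phi_n=\pi$ be such that the points $e^{\pm i\phi_j}$ cut the circle into $2n$ arcs $I$ of equal $\nu$-measure. By (A1) each arc has length $\asymp1/n$. Let $z_I$ be its midpoint, and let $S$ be the monic real polynomial with $z^nS(z+1/z)=\prod_I(z-z_I)$. Then
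\begin{equation}\label{eq:S}
\log|S(2\cos\phi)|\le-2nG(e^{i\phi})+O(\log n),
\end{equation}
with equality up to $O(\log n)$ at each $\phi=\phi_j$. To see this, put $z=e^{i\phi}$ and compare $\log|z-z_I|$ with $2n\int_I\log|z-w|\,d\nu(w)$. They differ by $O(1/i)$ when $I$ is $i\ge2$ arcs away from an arc containing $z$. For the three remaining arcs the second quantity is $O(\log n)$. The first is at most $\log2$, and is $O(\log n)$ when $z$ is an endpoint of an arc.

Put $X=e^{2n\eta'}$. Write $(x-X)S(x)=x^{n+1}+2+4\sum y_iA_i(x)$ with $y_i\in\R$, and set
\[
F(x)=x^{n+1}+2+4\sum_i\lfloor y_i\rfloor A_i(x).
\]
This polynomial is irreducible by Eisenstein's criterion. As $\eta_2<\eta'$, \eqref{eq:basis} and \eqref{eq:S} show that, for large $n$, $F$ has the same sign as $(x-X)S(x)$ at $x=2\cos\phi_j$, namely $(-1)^{j+1}$. So $F$ has one root in each of the $n$ intervals between these points. Since $F(2)<0$, its last root exceeds $2$.

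Thus $P_n(z)=z^{n+1}F(z+1/z)$ has one root in each arc $I$, and two further roots $\tau_n>1$ and $\tau_n^{-1}$. It is irreducible, because a root $z$ on the circle does not lie in the real field $\mathbb Q(z+1/z)$. Hence $\tau_n$ is a Salem number and the moments converge as claimed. Finally, $G$ has mean zero on the circle, so \eqref{eq:basis} and \eqref{eq:S} give
\[
\log\tau_n=\frac1{2\pi}\int_0^{2\pi}\log|F(2\cos\phi)|\,d\phi\le2n\eta'+O(\log n).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

It remains to find admissible pairs with large energy at low frequencies.

\begin{prop}\label{prop:pair}
Fix $0<\gamma<\delta<1$ and $1<\kappa<2$. For all large $K$ there is an admissible pair $(G,\eta)$ with $\eta\asymp L/K^2$ and
\[
\sum_{k\le K^\delta}kG_k^2\ge\frac{2\eta}{(2-\gamma)\kappa^7}.
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:lower} using Proposition~\ref{prop:pair}]
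Take $\delta<2\theta$. By Proposition~\ref{prop:salem}, for every large $K$ there are Salem numbers $\tau$ of arbitrarily large degree with
\[
H(\tau)\le\kappa\eta,\qquad E_{K^\delta}(\tau)\ge\frac{2\eta}{(2-\gamma)\kappa^8}.
\]
Since $\eta=K^{-2+o(1)}$, we have $K^\delta\le H^{-\theta}$. So $E_{H^{-\theta}}(\tau)/H\ge2\kappa^{-9}/(2-\gamma)$. By \eqref{eq:classical} we have $H\gg\eta$, so taking the degree large makes $h(\tau)/H$ as close to $1$ as we please. Now let $\kappa\to1$ and $\gamma\to2\theta$, with $K\to\infty$ sufficiently fast.
\end{proof}

In the rest of the section, implied constants may depend on $\gamma$, $\delta$ and $\kappa$.

\subsection{Constructing the functions \texorpdfstring{$g_x$}{g\_x}}

Let $\cP$ be the set of primes in $(K^\gamma,K^\delta]$. From here on, $p$ and $p'$ run over $\cP$. Note that $\sum1/p\asymp1$, and that an integer $n\le K^3$ has $O(1)$ divisors in $\cP$. For $x\in\R^{\cP}$ put $f_x(z)=\re\sum_px_pz^p/p$. Then
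\begin{equation}\label{eq:fx}
\|f_x\|^2=\sum_p\frac{x_p^2}p,\qquad f_x[n]=\sum_px_p\Bigl(\mu(n/p)+\frac{\mu(n)}p\Bigr).
\end{equation}
We add two corrections to $f_x$ in order to cancel the values $f_x[n]$ for $n\le K$. The first does so approximately, and the second removes the residual $\Delta_n$. For $n\le K$ put
\[
b_n=\sum_{p\mid n}\frac{x_p\,\mu(n/p)}{2L-\log p},\qquad\Delta_n=f_x[n]-Lb_n-\sum_{m\le K}\Gamma(m,n)\frac{b_m}{\varphi(m)},
\]
and define $g_x=f_x+u_x+v_x$, where
\[
u_x=\sum_{m\le K}\frac{b_m}{\varphi(m)}\ell_{m,K},\qquad v_x=\sum_{m\le K}\frac{\Delta_m}{\varphi(m)\log2}(\ell_{m,2K}-\ell_{m,K}).
\]
The map $x\mapsto g_x$ is linear. Let
\[
W(x)=\sum_p\frac{x_p^2}p\cdot\frac L{2L-\log p},
\]
and let $W_0\asymp1$ be the mean of $W$ on the cube $[-1,1]^{\cP}$. We shall choose $x$ from the symmetric convex body
\[
B=\Bigl\{x\in[-1,1]^{\cP}:\ W(x)\le W_0+\frac1L,\quad\Bigl|\sum_{p\le y}\frac{x_p}p\Bigr|\le\frac1L\ \text{ for all }y\Bigr\}.
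\]
On the cube, $W(x)$ and $\sum x_p/p$ have variance at most $\sum p^{-2}\ll K^{-\gamma}$. By the inequalities of Chebyshev and Kolmogorov, a proportion $1-o(1)$ of the cube lies in $B$ and satisfies $W(x)\ge W_0-1/L$. We write $e_p$ for the standard basis vectors of $\R^{\cP}$.

\begin{lem}\label{lem:resid}
Let $n\le K$. If $x\in B$, then $b_n\ll1/L$ and $\Delta_n\ll(\log L)/L$. If $x=e_p$, then $|b_n|+|\Delta_n|\ll\one_{p\mid n}+1/p$.
\end{lem}

\begin{proof}
The bounds for $b_n$ are clear. We have $\Delta_n=f_x[n]-\sum_px_p\Sigma_p/(2L-\log p)$, where
\[
\Sigma_p=\Bigl(L+\frac{\Gamma(n,n)}{\varphi(n)}\Bigr)\mu\Bigl(\frac np\Bigr)-\sum_{q\mid n}\Lambda(q)\mu\Bigl(\frac n{pq}\Bigr)-\sum_{q\le K/n}\Lambda(q)\frac{\varphi(n)}{\varphi(nq)}\mu\Bigl(\frac{nq}p\Bigr).
\]
Suppose that $n=pj$. The first term is $\mu(j)(L+O(\log L))$. The first sum is $(\Lambda*\mu)(j)=-\mu(j)\log j$. In the second sum only primes $q\nmid j$ contribute, and it equals $-\mu(j)(\log(K/n)+O(\log L))$. So $\Sigma_p=\mu(j)(2L-\log p)+O(\log L)$.

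If $p\nmid n$, the only non-zero terms are those with $q=p$ or $q=p^2$ in the second sum. In both cases, therefore,
\[
\Sigma_p=\mu(n/p)(2L-\log p)-\mu(n)\frac{\log p}p\one_{p\le K/n}+O\Bigl(\one_{p\mid n}\log L+\frac L{p^2}\Bigr).
\]
Together with \eqref{eq:fx}, this gives
\[
\Delta_n=\mu(n)\sum_p\frac{x_p}p\Bigl(1+\frac{\one_{p\le K/n}\log p}{2L-\log p}\Bigr)+O\Bigl(\frac{\log L}L\sum_{p\mid n}|x_p|+\sum_p\frac{|x_p|}{p^2}\Bigr).
\]
The case $x=e_p$ follows at once. For $x\in B$ the main sum is $O(1/L)$ by partial summation, because $(\log p)/(2L-\log p)$ is increasing and at most $1$.
\end{proof}

\begin{lem}\label{lem:gx}
Uniformly for $x\in B$, the function $g=g_x$ satisfies:
\begin{enumerate}
\item[(i)] $g[n]\ll n(\log L)/K$ for all $n\le K^3$;
\item[(ii)] $\|g\|^2=W(x)+o(1)$ and $\langle f_x,g\rangle=W(x)+o(1)$;
\item[(iii)] $\sum_kkg_k\cos2\pi k\vartheta\ll K(\log L)^2/L$ for all real $\vartheta$.
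\end{enumerate}
\end{lem}

\begin{proof}
(i) Apply \eqref{eq:value}. By Lemma~\ref{lem:resid}, the error terms add up to $O(n(\log L)/K)$. For $n\le K$ the main terms cancel, by the definition of $\Delta_n$. For $K<n\le K^3$ they equal
\[
f_x[n]+\sum_{q\mid n,\ n/q\le K}\Lambda(q)b_{n/q}\ll1 .
\]

(ii) Let $A=\sum_{m\le K}b_mf_x[m]/\varphi(m)$. By \eqref{eq:pair}, $\langle f_x,u_x\rangle=-A+O(K^{\delta-1})$. Note that $\sum_{m,n\le K}(m+n)/(\varphi(m)\varphi(n))\ll KL$. So \eqref{eq:gram} and Lemma~\ref{lem:resid} give
\[
\|u_x\|^2=\sum_{n\le K}\frac{b_n}{\varphi(n)}\bigl(f_x[n]-\Delta_n-b_n\log2\bigr)+O(1/L)=A+o(1).
\]
When $\|v_x\|^2$ is expanded by \eqref{eq:gram}, the terms involving $\Gamma$ and $\log K$ cancel, and we are left with $\|v_x\|^2\ll(\log L)^2/L$. Thus both $\|g\|^2$ and $\langle f_x,g\rangle$ equal $\|f_x\|^2-A+o(1)$.

By \eqref{eq:fx} and the definition of $B$,
\[
A=\sum_{p,p'}\frac{x_px_{p'}M(p,p')}{2L-\log p}+O(1/L),\qquad M(p,p')=\sum_{m\le K}\frac{\mu(m/p)\mu(m/p')}{\varphi(m)} .
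\]
Writing $m=pj$, or $m=pp'j$ with $\gcd(j,pp')=1$, we find
\[
M(p,p)=\frac{L-\log p+O(1)}p,\qquad M(p,p')=\frac{(L-\log pp')^++O(1)}{pp'}\quad(p\ne p').
\]
Partial summation and the definition of $B$ give $\sum_{p'\ne p}x_{p'}M(p,p')\ll1/p$. Hence
\[
A=\sum_p\frac{x_p^2}p\cdot\frac{L-\log p}{2L-\log p}+O(1/L)=\|f_x\|^2-W(x)+O(1/L).
\]

(iii) The contribution of $f_x$ is at most $K^\delta$. By Poisson summation, that of a single $\ell_{m,R}$ is
\[
\frac{\varphi(m)}2-m\sum_{\substack{a\in\Z\\\gcd(a,m)=1}}\frac R{1+4\pi^2R^2(m\vartheta-a)^2}.
\]
Here $R\in\{K,2K\}$, and the coefficient of $\ell_{m,R}$ in $g$ is $O((\log L)^2/(mL))$. So it suffices to show that
\begin{equation}\label{eq:farey}
\sum_{m\le K}\ \sum_{\gcd(a,m)=1}\frac1{1+K^2(m\vartheta-a)^2}\ll1 .
\end{equation}
The pairs $(m,a)$ with $|m\vartheta-a|\le y$ are primitive lattice vectors in a parallelogram of area $2Ky$ that contains the origin. If we order them by slope, consecutive vectors span triangles of area at least $\frac12$ with disjoint interiors. So there are at most $1+4Ky$ such pairs, and \eqref{eq:farey} follows.
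\end{proof}

\subsection{The non-cyclotomic inequalities}

Put
\[
t=\frac{\sqrt L}K,\qquad\eta=\frac12\kappa^6t^2W_0,\qquad\chi(Q)=\lambda(Q)+\eta\deg Q .
\]
We have no useful bound for the number of polynomials that might violate (A3). Instead we show that, for each $x$, only a few come close to doing so. We then show that a violation is much less likely than a near violation.

\begin{lem}\label{lem:random}
For a proportion $1-o(1)$ of the $x\in B$, we have $t\,g_x[Q]\le\chi(Q)$ for every non-zero $Q\in\Z[z]$.
\end{lem}

\begin{proof}
We begin with a general bound. Splitting the coefficients by sign, Lemmas~\ref{lem:obtuse} and~\ref{lem:resid} give $\|g_{e_p}\|^2\ll L^2/p$. Let $g=g_x$, where $x\in B$ or $x=e_p$. Then $\|g\|\ll1$. Also $b_m,\Delta_m\ll1$, which implies $\sum k|g_k|\ll K^3$. Let $Q$ have degree $D\ge1$ and no repeated root. We insert the factor $e^{-rk/2}$ in $\sum g_ks_k(Q)$, with $r=K^{-10}$, and apply Cauchy--Schwarz and Lemma~\ref{lem:disc}. This gives
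\[
|g[Q]|\le\|g\|\sqrt{2D(\lambda(Q)+6L)}+O(DK^{-5}).
\]
The square root is at most $(\chi(Q)+6L)/\sqrt{2\eta}$, and $D\le\chi(Q)/\eta$. For large $K$, Lemma~\ref{lem:gx}(ii) now yields
\begin{align}
t\,|g_x[Q]|&\le\kappa^{-2}(\chi(Q)+6L)\qquad(x\in B),\label{eq:apriori}\\
t\,|g_{e_p}[Q]|&\ll LK^{-\gamma/2}(\chi(Q)+6L).\label{eq:coord}
\end{align}
In particular, for $x\in B$ and $Q$ without repeated roots,
\begin{equation}\label{eq:near}
t\,g_x[Q]\ge\frac{\chi(Q)}\kappa\quad\Longrightarrow\quad\chi(Q)\le\frac{6L}{\kappa-1}.
\end{equation}

Both $g_x[Q]$ and $\chi(Q)$ are additive under multiplication, and the required inequality is trivial for constants and for $Q=z$. By \eqref{eq:near}, we need only consider irreducible $Q\ne z$ with positive leading coefficient and $\chi(Q)\le6L/(\kappa-1)$. These have degree $O(K^2)$. If such a $Q$ is $\Phi_n$, then $n\le K^3$, and Lemma~\ref{lem:gx}(i) gives
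\[
t\,g_x[n]\ll\frac{t\varphi(n)(\log L)^2}K=o(\eta\varphi(n)).
\]
So the inequality holds for it.

Let $\cQ$ be the finite set of the remaining polynomials. By Dobrowolski's theorem~\cite{Dob}, an irreducible non-cyclotomic $Q\ne\pm z$ of degree $D\ge1$ has $\lambda(Q)\gg(\log2D)^{-3}$. Hence $\chi(Q)\ge L^{-4}$ on $\cQ$. For a fixed $x\in B$, apply \eqref{eq:near} to the product of all $Q\in\cQ$ with $t\,g_x[Q]\ge\chi(Q)/\kappa$. This shows that there are $O(L^5)$ of them. Let $\psi_Q(s)$ be the proportion of $x\in B$ with $t\,g_x[Q]\ge s$. Averaging over $x$, we obtain
\begin{equation}\label{eq:count}
\sum_{Q\in\cQ}\psi_Q(\chi(Q)/\kappa)\ll L^5 .
\end{equation}

Each term of this sum is very small. Indeed, for $Q\in\cQ$ write $t\,g_x[Q]=\sum_px_pY_p$. By \eqref{eq:coord}, $Y_p\ll L^2K^{-\gamma/2}$. Since $B$ contains $[-L^{-2},L^{-2}]^{\cP}$, \eqref{eq:apriori} gives $\sum|Y_p|\ll L^3$. So $\sum Y_p^2\ll L^5K^{-\gamma/2}$. By Hoeffding's inequality, for $s>0$ the proportion of the cube $[-1,1]^{\cP}$ on which $\sum x_pY_p\ge s$ is at most $\exp(-s^2/(2\sum Y_p^2))$. As $B$ fills at least half of the cube,
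\begin{equation}\label{eq:small}
\psi_Q(\chi(Q)/\kappa)\le\exp(-K^{\gamma/3})\qquad(Q\in\cQ).
\end{equation}

Finally, $B$ is convex and $g_x[Q]$ is linear in $x$. So the Brunn--Minkowski inequality gives $\psi_Q(s/\kappa)\ge\psi_Q(0)^{1-1/\kappa}\psi_Q(s)^{1/\kappa}$. By symmetry $\psi_Q(0)\ge\frac12$, and hence $\psi_Q(s)\le2\psi_Q(s/\kappa)^\kappa$. With \eqref{eq:count} and \eqref{eq:small}, this yields
\[
\sum_{Q\in\cQ}\psi_Q(\chi(Q))\ll L^5\exp\bigl(-(\kappa-1)K^{\gamma/3}\bigr)=o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pair}]
Choose $x\in B$ that satisfies the conclusion of Lemma~\ref{lem:random} and has $W(x)\ge W_0-1/L$. Put $G=t\,g_x$. Then (A3) holds. Condition (A2) follows from Lemma~\ref{lem:gx}(ii). Condition (A1) follows from Lemma~\ref{lem:gx}(iii), since $tK(\log L)^2/L\to0$.

The function $f_x$ has no frequency above $K^\delta$, and $\|f_x\|^2\le(2-\gamma)W(x)$. By Cauchy--Schwarz and Lemma~\ref{lem:gx}(ii),
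\[
\sum_{k\le K^\delta}kG_k^2\ge t^2\,\frac{\langle f_x,g_x\rangle^2}{\|f_x\|^2}\ge(1-o(1))\frac{t^2W_0}{2-\gamma}\ge\frac{2\eta}{(2-\gamma)\kappa^7}
\]
for all large $K$.
\end{proof}

\begin{thebibliography}{BMQS26}

\bibitem[Amo95]{Amo} F.~Amoroso, \emph{Polynomials with prescribed vanishing at roots of unity}, Boll. Un. Mat. Ital. B (7) \textbf{9} (1995), 1021--1042.

\bibitem[Apo70]{Apo} T.~M. Apostol, \emph{Resultants of cyclotomic polynomials}, Proc. Amer. Math. Soc. \textbf{24} (1970), 457--462.

\bibitem[BM23]{BM} R.~Baker and D.~Masser, \emph{Galois distribution on tori---a refinement, examples, and applications}, Int. Math. Res. Not. (2023).

\bibitem[Bil97]{Bil} Yu.~Bilu, \emph{Limit distribution of small points on algebraic tori}, Duke Math. J. \textbf{89} (1997), 465--476.

\bibitem[BV87]{BV} E.~Bombieri and J.~D. Vaaler, \emph{Polynomials with low height and prescribed vanishing}, in: Analytic Number Theory and Diophantine Problems, Progr. Math. \textbf{70}, Birkh\"auser, 1987, 53--73.

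\bibitem[BMQS26]{BMQS} J.~Burgos Gil, R.~Menares, B.~Qu and M.~Sombra, \emph{Closing the gap around the essential minimum of height functions with linear programming}, arXiv:2601.18978.

\bibitem[CD24]{CD} E.~Carneiro and M.~K. Das, \emph{Effective equidistribution of Galois orbits for mildly regular test functions}, arXiv:2411.16294.

\bibitem[DNS17]{DNS} C.~D'Andrea, M.~Narv\'aez-Clauss and M.~Sombra, \emph{Quantitative equidistribution of Galois orbits of small points in the $N$-dimensional torus}, Algebra Number Theory \textbf{11} (2017), 1627--1655.

\bibitem[Dob79]{Dob} E.~Dobrowolski, \emph{On a question of Lehmer and the number of irreducible factors of a polynomial}, Acta Arith. \textbf{34} (1979), 391--401.

\bibitem[FRL06]{FRL} C.~Favre and J.~Rivera-Letelier, \emph{\'Equidistribution quantitative des points de petite hauteur sur la droite projective}, Math. Ann. \textbf{335} (2006), 311--361; corrigendum, \textbf{339} (2007), 799--801.

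\bibitem[MS05]{MS} J.~McKee and C.~Smyth, \emph{There are Salem numbers of every trace}, Bull. London Math. Soc. \textbf{37} (2005), 25--36.

\bibitem[Mig89]{Mig} M.~Mignotte, \emph{Sur un th\'eor\`eme de M.~Langevin}, Acta Arith. \textbf{54} (1989), 81--86.

\bibitem[MV07]{MV} H.~L. Montgomery and R.~C. Vaughan, \emph{Multiplicative Number Theory I. Classical Theory}, Cambridge University Press, 2007.

\bibitem[OSS24]{OSS} B.~J. Orloski, N.~T. Sardari and A.~Smith, \emph{New lower bounds for the Schur--Siegel--Smyth trace problem}, arXiv:2401.03252.

\bibitem[Pet05]{Pet} C.~Petsche, \emph{A quantitative version of Bilu's equidistribution theorem}, Int. J. Number Theory \textbf{1} (2005), 281--291.

\bibitem[Pri11]{Pri} I.~E. Pritsker, \emph{Distribution of algebraic numbers}, J. Reine Angew. Math. \textbf{657} (2011), 57--80.

\bibitem[QY26]{QY} B.~Qu and C.~Yang, \emph{Limit distribution of algebraic integral points on curves}, arXiv:2609.39505.

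\bibitem[Rob62]{Rob} R.~M. Robinson, \emph{Intervals containing infinitely many sets of conjugate algebraic integers}, in: Studies in Mathematical Analysis and Related Topics, Stanford University Press, 1962, 305--315.

\bibitem[RY26]{RY} S.~Roy and P.~Yatsyna, \emph{The minimal degree of Salem numbers with negative trace}, arXiv:2608.00778.

\bibitem[Smi24]{Smi} A.~Smith, \emph{Algebraic integers with conjugates in a prescribed distribution}, Ann. of Math. (2) \textbf{200} (2024), 71--122.

\bibitem[Smy84]{Smy} C.~J. Smyth, \emph{The mean values of totally real algebraic integers}, Math. Comp. \textbf{42} (1984), 663--681.

\bibitem[Zha95]{Zha} S.~Zhang, \emph{Positive line bundles on arithmetic varieties}, J. Amer. Math. Soc. \textbf{8} (1995), 187--221.

\end{thebibliography}
\end{document}
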